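\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
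\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[The type problem in the ball]{On the type problem for self-maps of the two-dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every univalent self-map of the disk is modeled on an automorphism of the disk or of the plane. We show that no such list exists for the unit ball of $\C^2$. We construct a continuum of parabolic semigroups whose models live on pairwise non-biholomorphic Stein Oka surfaces, none of which contains a copy of $\C^2$. This answers a question of Arosio in the negative. The only injective entire curves in these surfaces are the complex orbits of the model flow. As a corollary, the surface alone determines the flow, up to a linear change of time.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

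Let $\phi$ be a univalent self-map of the unit ball $\B^d\subset\C^d$, with iterates $\phi_n$. A {\sf model} for $\phi$ consists of a $d$-dimensional complex manifold $\Om$, an automorphism $\tau$ of $\Om$, and a univalent map $\sigma:\B^d\to\Om$ such that
\begin{equation}\label{eq:model}
\sigma\circ\phi=\tau\circ\sigma,\qquad \Om=\bigcup_{n\ge0}\tau^{-n}(\sigma(\B^d)).
\end{equation}
The manifold $\Om$ is the {\sf base space}, also known as the abstract basin of attraction, and the {\sf type problem} is to identify it.

We write $\D=\B^1$ and $\D_r=r\D$. The Kobayashi distance of the ball is $k$, and the Kobayashi pseudodistance of $\Om$ is $k_\Om$. The {\sf step} of $\phi$ at $p$ is $\lim_n k(\phi_n(p),\phi_{n+1}(p))$. A map without fixed points is {\sf hyperbolic} or {\sf parabolic} according as its dilation at the Denjoy--Wolff point is less than $1$ or equal to $1$. Hyperbolic maps have positive step at every point.

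\subsection{Models in the disk}
In one variable the answer is due to Koenigs, Valiron \cite{Val}, Pommerenke \cite{Pom}, Baker and Pommerenke \cite{BP}, and Cowen \cite{Cow}. The base space is $\D$ or $\C$. For a map without fixed points it is $\C$ exactly when the step is zero, and then $\tau$ is a translation. Poggi-Corradini \cite{PC06} proved that the classical semiconjugations are the canonical solutions of their functional equations, and that all other solutions factor through them.

\subsection{Models in the ball}
Under regularity assumptions at the Denjoy--Wolff point, semiconjugations in $\B^d$ were obtained by Bayart \cite{Bay} and by Bracci, Gentili and Poggi-Corradini \cite{BGP}. Without such assumptions one has the following result of Arosio and Bracci, whose last assertion rests on work of Forn{\ae}ss and Sibony.

\begin{theoremA}[\cite{AB}, \cite{FS}; see also \cite{Aro}]
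Every univalent self-map of $\B^d$ has a model, unique up to isomorphism, and
\[
k_\Om(\sigma(p),\sigma(q))=\lim_{n\to\infty}k(\phi_n(p),\phi_n(q)).
\]
If $d=2$ and $k_\Om\not\equiv0$, then $\Om$ is biholomorphic to $\B^2$ or to $\D\times\C$.
\end{theoremA}

If $k_\Om\equiv0$ and $\phi$ has a fixed point, this point is attracting and $\Om$ is $\C^d$, by Poincar\'e--Dulac theory. So in dimension two the only undecided maps are parabolic, with zero step at every point.

\subsection{The questions}
The expected answer was put as a question by Arosio \cite[Question 4.5]{Aro}.

\begin{question}\label{q:type}
Is the base space always biholomorphic to $\B^m\times\C^{d-m}$ for some $m$? In particular, if $d=2$ and $k_\Om\equiv0$, is $\Om$ biholomorphic to $\C^2$?
\end{question}

The uniqueness theorems in the disk suggest a second question.

\begin{question}\label{q:uniq}
How many base spaces are there, and to what extent does the base space determine the model automorphism?
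\end{question}

If the map may change from one step to the next, the basin is still $\C^2$ under uniform attraction, by a theorem of Bera and Verma \cite{BV}. In general it can be a Short $\C^2$ of Forn{\ae}ss \cite{For}, which is distinguished from $\C^2$ by a non-constant bounded plurisubharmonic function. Boc Thaler \cite{BT} has recently asked whether such non-autonomous basins can be of a third kind. These results do not decide Question~\ref{q:type}, in which a single map is iterated.

We show that the answer to Question~\ref{q:type} is negative for $d=2$, even for continuous semigroups, and that a continuum of base spaces occurs. Our examples are Oka manifolds, so neither invariant metrics nor bounded plurisubharmonic functions tell them apart from $\C^2$. For a Stein Oka manifold of dimension four, the corresponding distinction from $\C^4$ is made in \cite[Proposition 8.8]{ADG} by symplectic homology. Here it is made by injective entire curves.

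\section{Properties of semigroups and their base spaces}\label{sec:properties}

Convergence of holomorphic maps and vector fields always means locally uniform convergence.

\subsection{Coordinates}
We identify $\B^2$ with
\[
\St=\{(\zeta,u)\in\C^2:\ |\ima\zeta|<\pi/2,\ |u|^2<\cos(\ima\zeta)\}
\]
by means of
\begin{equation}\label{eq:coord}
z_1=1-\frac2J,\qquad z_2=1-\frac{e^\zeta}{J},\qquad J=e^\zeta+2ue^{\zeta/2}+2.
\end{equation}
Indeed, $(z,w)=(e^\zeta,ue^{\zeta/2})$ maps $\St$ onto $\{\rea z>|w|^2\}$, the map $(z,w)\mapsto(z_1,z_2)$ is projective, and $|J|^2(1-|z_1|^2-|z_2|^2)=4(\rea z-|w|^2)$. Note that $\D\times\D_{1/2}\subset\St\subset\C\times\D$.

The translations $T_s(\zeta,u)=(\zeta+s,u)$, $s\in\R$, are automorphisms of $\St$, generated by $Z=\partial_\zeta$. A {\sf tube} is a set $\bigcup_{s\in\R}T_s(C)$ with $C\subset\St$ compact. On a tube, the infinitesimal Kobayashi metric $\kappa$ is comparable to the Euclidean norm.

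\subsection{Generators}
Let $\cG$ be the set of holomorphic vector fields $V$ on $\St$ whose flow $\phi^V_t$ exists for all $t\ge0$. We call them {\sf generators}. The maps $\phi_t^V$ are univalent and depend continuously on $(t,V)$. The set $\cG$ is a closed convex cone, see \cite[Theorem 0.2]{BCD}. We fix a complete metric on it that induces its topology.

For $V,W\in\cG$ we have
\begin{equation}\label{eq:compare}
k(\phi_t^V(p),\phi_t^W(q))\le k(p,q)+\int_0^t\kappa\big((V-W)(\phi_s^V(p))\big)\,ds.
\end{equation}
To see this, note that the curve $s\mapsto\phi^W_{t-s}(\phi^V_s(p))$ joins $\phi_t^W(p)$ to $\phi_t^V(p)$ with velocity $d\phi^W_{t-s}(V-W)$, and that holomorphic self-maps do not increase $\kappa$ or $k$.

\subsection{Base spaces}
The base space $\Om_V$ of a generator $V$ is the direct limit of its semigroup. It contains $\St$ as an open subset, $V$ extends to a holomorphic vector field on $\Om_V$ whose flow $\Phi_t$ exists for all real $t$, and $\Om_V$ is the increasing union of the balls $\Phi_{-t}(\St)$. Thus $\Om_V$ is the base space of each map $\phi^V_t$, $t>0$. We use two known results. The first is the autonomous case of a theorem on Loewner ranges.

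\begin{theoremB}[\cite{ABW}]
The surface $\Om_V$ is biholomorphic to a pseudoconvex Runge domain in $\C^2$.
\end{theoremB}

\begin{theoremC}[\cite{F96}]
Let $\Om$ be a Stein manifold on which every negative plurisubharmonic function is constant. Then a holomorphic vector field on $\Om$ that is complete in real time is complete in complex time.
\end{theoremC}

A manifold $\Om$ is {\sf Oka} if every holomorphic map from a neighborhood of a compact convex set $C\subset\C^n$ to $\Om$ is a uniform limit on $C$ of entire maps $\C^n\to\Om$. Any two points of a connected Oka manifold lie on an entire curve \cite{F17}. Hence $k_\Om\equiv0$, and negative plurisubharmonic functions on $\Om$ are constant.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a continuous semigroup $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\B^2$ whose base space $\Om$ has the following properties.
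\begin{enumerate}
\item[(a)] $\Om$ is a Stein Oka surface.
\item[(b)] The model flow extends to a free holomorphic action $(\Phi_t)_{t\in\C}$ of $\C$ on $\Om$, and every invariant holomorphic function is constant.
\item[(c)] Every injective holomorphic map $\C\to\Om$ has the form $t\mapsto\Phi_{ct}(p)$, with $p\in\Om$ and $c\in\C\setminus\{0\}$.
\end{enumerate}
\end{theorem}

By (a), (b) and Theorem~A, each $\phi_t$ with $t>0$ has no fixed point and has zero step everywhere, so it is parabolic. By (a), $\Om$ is neither $\B^2$ nor $\D\times\C$. By (c), it contains no domain biholomorphic to $\C^2$. This answers Question~\ref{q:type}. The next two statements concern Question~\ref{q:uniq}.

\begin{corollary}\label{cor:rigid}
Let $(\phi_t)$ and $(\phi'_t)$ be semigroups as in Theorem~\ref{thm:main}, with base spaces $\Om$ and $\Om'$. For every injective holomorphic map $\Psi:\Om\to\Om'$ there is $c\in\C\setminus\{0\}$ such that
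\[
\Psi\circ\Phi_t=\Phi'_{ct}\circ\Psi\qquad(t\in\C).
\]
In particular, if $\sigma:\B^2\to\Om'$ is univalent and $\sigma\circ\phi_1=\tau\circ\sigma$ for some $\tau\in\Aut(\Om')$, then $\tau=\Phi'_c$ for some $c$, and $\sigma\circ\phi_t=\Phi'_{ct}\circ\sigma$ for all $t\ge0$.
\end{corollary}

\begin{theorem}\label{thm:continuum}
There is a family of semigroups as in Theorem~\ref{thm:main}, of the cardinality of the continuum, whose base spaces are pairwise non-biholomorphic.
\end{theorem}

The semigroups are limits of hyperbolic ones. In Section~\ref{sec:forward} we show that an arbitrarily small change of the generator can replace its semiconjugation $\sigma$ by a map close to $F\circ\sigma$, for suitable maps $F$. In Section~\ref{sec:intertwine} we produce maps $F$ that squeeze the ball toward a curve $v\mapsto(f(v),e^{Kv})$, where $f$ has the unit circle as natural boundary. Section~\ref{sec:disks} contains the main point: a large injective disk that follows this curve near its center has to come from an injective disk of almost the same size in the previous coordinates. Bounds for injective disks therefore survive each step, while bounds for arbitrary disks are lost. The induction is carried out in Section~\ref{sec:construction}.

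Several ingredients have familiar ancestors. The maps $F$ are built from compositions of a backward and a forward semiconjugation, like the horn maps of a parabolic germ. The scheme of successive approximations is in the spirit of Anosov and Katok \cite{AK}. Montel's theorem is applied to ratios of differences as in the $\lambda$-lemma \cite{MSS}. The fact that one can slow down a flow on the ball without contracting a coordinate like $u$ was exploited by Arosio, Bracci and Gaussier \cite{ABG}.

\section{The forward and backward equations}\label{sec:forward}

\begin{definition}
Let $a,b>0$. A generator $V$ has {\sf final speed} $a$ if $V-aZ=O(e^{-\rea\zeta/2})$ as $\rea\zeta\to+\infty$, uniformly on each tube. A generator $W$ is a {\sf transition} from $a$ to $b$ if it has final speed $b$ and $W-aZ=O(e^{\rea\zeta/2})$ as $\rea\zeta\to-\infty$, uniformly on each tube.
\end{definition}

For such generators the usual renormalizations converge. For the backward equation in greater generality, see \cite{PC00} and \cite{Ost}.

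\begin{lemma}\label{lem:semi}
\begin{enumerate}
\item[(a)] If $V$ has final speed $a$, then $\sigma_V=\lim_{t\to\infty}T_{-at}\circ\phi^V_t$ is a univalent self-map of $\St$, and
\[
\sigma_V\circ\phi_t^V=T_{at}\circ\sigma_V,\qquad k(\phi^V_t(p),T_{at}\sigma_V(p))=O(e^{-at/2})\quad(t\ge0).
\]
Moreover, $\sigma_V$ extends to a biholomorphism $\Om_V\to\St$.
\item[(b)] If $W$ is a transition from $a$ to $b$, then $\psi_W=\lim_{t\to\infty}\phi_t^W\circ T_{-at}$ is a univalent self-map of $\St$, and
\[
\psi_W\circ T_{at}=\phi_t^W\circ\psi_W,\qquad k(\psi_W(T_sp),T_sp)=O(e^{s/2})\quad(s\le0).
\]
\end{enumerate}
The estimates are uniform for $p$ in compact sets.
\end{lemma}

\begin{proof}
Apply \eqref{eq:compare} to $aZ$ and $V$, integrating along an orbit of $aZ$. For $p$ in a compact set $C$ we get
\begin{equation}\label{eq:tail}
k(\phi^V_t(T_sp),T_{s+at}p)=O(e^{-s/2}),\qquad s,t\ge0.
\end{equation}
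The case $s=0$ shows that the sets $T_{-at}\phi^V_t(C)$ lie in one compact set. Applying \eqref{eq:tail} to that set, with $s=at$, gives
\[
k(T_{-at'}\phi^V_{t'}(p),T_{-at}\phi_t^V(p))=O(e^{-at/2}),\qquad t'\ge t.
\]
So $\sigma_V$ exists and satisfies the equation and the estimate. By \eqref{eq:tail}, $T_{-s}\circ\sigma_V\circ T_s\to\Id$ as $s\to+\infty$. Hence $\sigma_V$ is a non-degenerate limit of univalent maps, and is univalent. Also, every compact set lies in $T_{-s}(\sigma_V(\St))$ for large $s$. Thus $\sigma_V$ defines a model with base space $\St$.

In (b), the same comparison gives $k(\phi_t^W(T_{s-at}p),T_sp)=O(e^{s/2})$ for $s\le0\le t$. Since $\phi^W_t$ does not increase $k$, it follows that
\[
k(\phi^W_{t'}(T_{-at'}p),\phi^W_t(T_{-at}p))=O(e^{-at/2}),\qquad t'\ge t,
\]
and we conclude as before.
\end{proof}

To a transition $W$ from $a$ to $b$ we attach the univalent map
\[
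S_W=\sigma_W\circ\psi_W:\St\to\St,\qquad S_W\circ T_{at}=T_{bt}\circ S_W.
\]
It does not change if $W$ is multiplied by a positive constant. It can be computed as follows.

\begin{lemma}\label{lem:compute}
Let $y,y_-,y_+$ be holomorphic on $\St$, and let $c$ be a constant such that $Wy=c$, $aZy_-=c$ and $bZy_+=c$. If $y-y_\pm\to0$ on each tube as $\rea\zeta\to\pm\infty$, then $y_+\circ S_W=y_-$.
\end{lemma}

\begin{proof}
As $t\to\infty$ we have $y(p)=y(\phi^W_t(p))-ct=y_+(T_{-bt}\phi^W_t(p))+o(1)$, so $y=y_+\circ\sigma_W$. Likewise
\[
y(\psi_W(p))=y(\psi_W(T_{-at}p))+ct=y_-(T_{at}\psi_W(T_{-at}p))+o(1),
\]
so $y\circ\psi_W=y_-$.
\end{proof}

\begin{definition}
A {\sf marked generator} is a pair $(V,\sigma)$, where $V$ has a final speed and $\sigma=T_s\circ\sigma_V$ for some $s\in\R$. A univalent map $F:\St\to\St$ is {\sf realizable} if, for every marked generator $(V,\sigma)$, the pair $(V,F\circ\sigma)$ is a limit of marked generators.
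\end{definition}

Translations are realizable. By a diagonal argument, a composition of realizable maps is realizable.

\begin{proposition}\label{prop:glue}
For every transition $W$, the map $S_W$ is realizable.
\end{proposition}

\begin{proof}
Let $V$ have final speed $a$, and rescale $W$ so that it is a transition from $a$ to some $b$. For $L>0$ put
\[
W_L=(T_L)_*W,\qquad V_L=V+W_L-aZ.
\]
Since $-Z$ is a generator, so is $V_L$. It has final speed $b$, and $V_L\to V$ as $L\to\infty$. Because $S_W$ intertwines translations, it suffices to prove that
\begin{equation}\label{eq:glue}
T_{bL/a-L}\circ\sigma_{V_L}\longrightarrow S_W\circ\sigma_V.
\end{equation}

Let $p$ range over a compact set, and put $q=\sigma_V(p)$ and $t_0=L/(2a)$. For $0\le t\le t_0$, the field $V_L-V=W_L-aZ$ is $O(e^{(at-L)/2})$ at $\phi_t^V(p)$. By \eqref{eq:compare} and Lemma~\ref{lem:semi}(a), the point $\phi^{V_L}_{t_0}(p)$ is within $O(e^{-L/4})$ of $T_{L/2}q$.

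The curve $\gamma(t)=T_L\psi_W(T_{at-L}q)$ is an orbit of $W_L$. By Lemma~\ref{lem:semi}(b), $\gamma(t_0)$ is also within $O(e^{-L/4})$ of $T_{L/2}q$. Furthermore, $\gamma(t)$ is at bounded distance from $T_{at}q$ when $t\le L/a$, and from $T_{L+b(t-L/a)}S_W(q)$ when $t\ge L/a$. So the integral of $\kappa(V_L-W_L)=\kappa(V-aZ)$ along $\gamma$ over $[t_0,\infty)$ is $O(e^{-L/4})$. By \eqref{eq:compare},
\[
k(\phi_t^{V_L}(p),\gamma(t))=O(e^{-L/4})\qquad\text{for all }t\ge t_0.
\]
Now apply $T_{-bt}$ and let $t\to\infty$. Since $T_{-bt}\gamma(t)\to T_{L-bL/a}S_W(q)$, we obtain \eqref{eq:glue}.
\end{proof}

\section{Maps that intertwine translations of the ball}\label{sec:intertwine}

From now on
\[
R=e^2,\qquad P(v)=\sum_{n\ge1}4^{-n}v^{2^n}.
\]
Both $P$ and $P'$ are bounded on $\D$. By Hadamard's gap theorem, the unit circle is the natural boundary of $P$.

\subsection{Contractions and shears}

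\begin{lemma}\label{lem:shear}
The following maps are realizable, for all $N\ge1$ and all real $\eps$ close enough to $0$:
\[
A_N(\zeta,u)=(\zeta/N,\,u),\qquad B_\eps(\zeta,u)=\big(\zeta/3+\eps P(u/R),\ u/R\big).
\]
\end{lemma}

\begin{proof}
Write $\theta=\ima\zeta$, $\rho=\cos\theta-|u|^2$ and $H=\tanh(\zeta/4)$. For $|\theta|<\pi/2$ one has
\[
|H|<1,\qquad |\arg H'|<\pi/4,\qquad \ima H=2|H'|\sin(\theta/2).
\]
Also $H\mp1$ and $H'$ are $O(e^{-|\rea\zeta|/2})$ as $\rea\zeta\to\pm\infty$. A bounded field on $\St$ is a generator as soon as the derivative $\dot\rho$ along its orbits is non-negative where $\rho\le1/2$.

Let $x(\zeta)$ be a primitive of $1+(N-1)(1+H)/2$, and let $W=Z/x'$. Then $\dot\rho=-\sin\theta\,\ima(1/x')\ge0$, so $W$ is a transition from $1$ to $1/N$. We have $Wx=1$ and $Wu=0$. By Lemma~\ref{lem:compute}, $S_W$ equals $A_N$ up to a real translation.

Next let $x_0(\zeta)$ be the primitive of $2+H$ that vanishes at $0$, and put
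\[
x=x_0-\tfrac32\eps(1+H)P(u),\qquad W_0=Z-H'u\,\partial_u,\qquad W=\alpha W_0,
\]
where $1/\alpha=W_0x=2+H+O(|\eps H'|)$. Along the orbits of $W$,
\[
\dot\rho=-\sin\theta\,\ima\alpha+2|u|^2\rea(\alpha H').
\]
If $\eps=0$, then $|\alpha|\ge1/3$, $|\arg\alpha|\le\pi/6$ and $\ima\alpha=-|\alpha|^2\ima H$. Therefore
\[
\dot\rho\ge\tfrac19|H'|(\sin^2\theta+|u|^2)\ge\tfrac19|H'|(1-\rho).
\]
For small $\eps$ the value of $\dot\rho$ changes by $O(|\eps H'|)$, so it remains positive where $\rho\le1/2$. Hence $W$ is a transition from $1$ to $1/3$.

We have $W(ue^H)=0$ and $Wx=1$. The limits of $ue^H$ at the two ends are $u/e$ and $eu$. Up to real constants, $x$ is asymptotic to $\zeta$ at $-\infty$ and to $3\zeta-3\eps P(u)$ at $+\infty$. By Lemma~\ref{lem:compute}, $S_W$ equals $B_\eps$ up to a real translation.
\end{proof}

\subsection{An exponential map}
The next transition sends distinct complex orbits of $Z$ into a single one.

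\begin{lemma}\label{lem:exp}
For every $\Lambda\ge100$ there is a holomorphic function $q_\Lambda$ on $\D$ such that
\[
E_\Lambda(\zeta,u)=\Big(\frac{\zeta}{2\Lambda}+q_\Lambda(u),\ e^{\Lambda(u/\sqrt2-1)}\Big)
\]
is realizable.
\end{lemma}

\begin{proof}
We use the coordinates \eqref{eq:coord} and principal branches of powers. Put
\begin{gather*}
X_1=(1-z_1^2)\partial_{z_1}-z_1z_2\partial_{z_2},\qquad
X_2=(1-z_2^4)\partial_{z_2}-2z_1z_2^3\partial_{z_1},\\
W=(1-z_2^4)^{3/2}X_1-\Lambda z_2(1-z_1^2)X_2 .
\end{gather*}

We first show that $\rea\langle W,z\rangle\le0$ on the unit sphere. Let $s=|z_1|^2$ and $r=|z_2|^2=1-s$. By continuity we may assume $r>0$. On the sphere $\langle X_1,z\rangle=-2i\ima z_1$. Since $|\arg(1-z_2^4)|\le\pi r^2/2$ and $s\le|1-z_2^4|$, we get
\begin{equation}\label{eq:first}
\big|\rea\langle(1-z_2^4)^{3/2}X_1,z\rangle\big|\le\tfrac{3\pi}2\,r^2|1-z_2^4|^2.
\end{equation}
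Next, $\langle z_2X_2,z\rangle=r(1-b)$, where $b=z_2^4(1+s)/r$. Here $|b|=1-s^2$ and $|b-z_2^4|\le2s$. With $\ell=|1-b|$,
\begin{align*}
2\rea\big((1-z_1^2)(1-b)\big)&\ge\ell^2+1-|b|^2-2s\ell\\
&=(\ell-s)^2+s^2(1-s^2)\ \ge\ r\big((\ell-s)^2+s^2\big).
\end{align*}
Also $|1-z_2^4|^2\le(|\ell-s|+3s)^2\le10((\ell-s)^2+s^2)$. Hence
\begin{equation}\label{eq:second}
\rea\langle z_2(1-z_1^2)X_2,z\rangle\ge\tfrac1{20}\,r^2|1-z_2^4|^2.
\end{equation}
As $\Lambda>30\pi$, the inequality follows from \eqref{eq:first} and \eqref{eq:second}. The field $W$ is continuous on the closed ball. So for $\delta>0$ the field $W(z)-\delta z$ points strictly inward near the sphere and is a generator. Letting $\delta\to0$, we find that $W\in\cG$.

Now put
\[
g=\frac{z_2}{(1-z_1^2)^{1/2}},\qquad h=\frac{z_1}{(1-z_2^4)^{1/2}},\qquad D=(1-z_1^2)(1-z_2^4)-2z_1^2z_2^4.
\]
Differentiation gives $X_1g=X_2h=0$, $X_1h=D(1-z_2^4)^{-3/2}$ and $X_2g=D(1-z_1^2)^{-3/2}$. Thus $Wh=D$ and $Wg=-\Lambda Dg$, so that $y=ge^{\Lambda h}$ satisfies $Wy=0$. From $e^\zeta=2(1-z_2)/(1-z_1)$ we also obtain
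\begin{align*}
W\zeta={}&(1+z_1)\big((1-z_2^4)^{3/2}+2\Lambda z_1z_2^4\big)\\
&+z_2(1+z_2)(1+z_2^2)\big(z_1(1-z_2^4)^{1/2}+\Lambda(1-z_1^2)\big).
\end{align*}

Let $O$ stand for $O(e^{-|\rea\zeta|/2})$. As $\rea\zeta\to+\infty$, \eqref{eq:coord} gives $1-z_1=2e^{-\zeta}(1+O)$ and $z_2=2e^{-\zeta/2}(u+O)$. Therefore
\[
W\zeta=2+O,\qquad y=e^\Lambda u+O.
\]
As $\rea\zeta\to-\infty$, it gives $1-z_2=\frac12e^{\zeta}(1+O)$ and $z_1=e^{\zeta/2}(u+O)$. Therefore
\[
W\zeta=4\Lambda+O,\qquad y=e^{\Lambda u/\sqrt2}+O.
\]
By Cauchy's estimates, at both ends of a tube $\partial_\zeta y=O$ while $\partial_uy$ is bounded away from $0$. So $Wy=0$ forces $Wu=O$, and $W$ is a transition from $4\Lambda$ to $2$.

Lemma~\ref{lem:compute} applied to $y$ gives the second component of $S_W$. The first component minus $\zeta/(2\Lambda)$ is invariant under the translations $T_s$, so it depends only on $u$.
\end{proof}

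\subsection{The composite map}

\begin{definition}
A holomorphic function $f$ on $\D$ is {\sf $K$-admissible} if the unit circle is its natural boundary and $v\mapsto(f(v),e^{Kv})$ is injective on $\D$.
\end{definition}

\begin{proposition}\label{prop:realize}
For every sufficiently large $K$ there are a $K$-admissible function $f$ and arbitrarily small numbers $\delta>0$ such that
\begin{equation}\label{eq:F}
F(\zeta,u)=\Big(\frac{\zeta/M+f(u/R)}{N},\ \delta e^{Ku/R}\Big)
\end{equation}
is realizable for all sufficiently large $M$ and $N$.
\end{proposition}

\begin{proof}
Let $\Lambda=\sqrt2RK$. Fix $\eps>0$ as in Lemma~\ref{lem:shear}, with $\eps|P|<1$, and put
\[
f(v)=\frac{\eps P(v)}{6\Lambda}+q_\Lambda(v/R).
\]
The second term is holomorphic on $\D_R$, so $f$ has the same natural boundary as $P$. For $v\in\D$ the point $(\eps P(v)/3,v/R)$ lies in $\St$, and the univalent map $E_\Lambda$ sends it to $(f(v),e^{-\Lambda}e^{Kv})$. So $f$ is $K$-admissible. Finally,
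\[
A_{N'}\circ B_0^{\,n}\circ E_\Lambda\circ B_0\circ B_\eps\circ A_{M'}
\]
is the map \eqref{eq:F} with $M=18\Lambda M'$, $N=3^nN'$ and $\delta=e^{-\Lambda}R^{-n}$.
\end{proof}

\section{Injective disks}\label{sec:disks}

\subsection{An extension lemma}
In the next lemma no bound is assumed on $X_n$ outside $\D$, and $K_0$ does not depend on the size of $Y$.

\begin{lemma}\label{lem:key}
Given $1<r<r'$ and $\eta>0$, there is $K_0$ with the following property. Let $K\ge K_0$, let $f$ be $K$-admissible, and let $\omega:\D\to\D_{1/2}$ be holomorphic with $|\omega'(0)|\ge\eta$. Suppose that $(X_n,Y_n):\D_{r'}\to\C^2$ are injective holomorphic maps such that $Y_n$ converges on $\D_{r'}$ to a function $Y$, and
\[
(X_n,Y_n)\longrightarrow(f\circ\omega,\ e^{K\omega})\quad\text{on }\D.
\]
Then $\omega$ extends to a holomorphic map $\D_r\to\D$.
\end{lemma}

\begin{proof}
Fix $r<r_3<r_2<r_1<r'$. The positive constants $c_1,c_2,\dots$ depend only on these radii and on $\eta$. Put
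\[
\lambda=2\pi i/K,\qquad \cA=\{w\in\C:\ e^{-K}<|w|<e^K\}.
\]
By a {\sf lift} of a path $\beta$ in $\C$ we mean a path $\gamma$ in $\D_{r'}$ such that $Y\circ\gamma=\beta$ and $Y'\ne0$ along $\gamma$. Lifts with different initial points are different at all times.

\smallskip
{\em Step 1: three lifts keep a path inside $\cA$.}
Let $\gamma_1,\gamma_2,\gamma_3$ be lifts of $\beta$ that start at points of $\D$ where $\omega$ takes distinct values. These values have the form $v_0$, $v_0+\lambda_2$, $v_0+\lambda_3$, with $\lambda_2,\lambda_3$ integer multiples of $\lambda$. By admissibility, the function
\[
Q(v)=\frac{f(v)-f(v+\lambda_2)}{f(v)-f(v+\lambda_3)}
\]
is holomorphic and omits $0$ and $1$ on the convex domain $G=\D\cap(\D-\lambda_2)\cap(\D-\lambda_3)$. We observe that
\begin{equation}\label{eq:noext}
\text{$Q$ has no extension omitting $0,1,\infty$ across any point of $\partial G$.}
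\end{equation}
Indeed, at all but finitely many points of $\partial G$ exactly one of $v$, $v+\lambda_2$, $v+\lambda_3$ lies on the unit circle. At such a point the relation
\[
(1-Q(v))f(v)-f(v+\lambda_2)+Q(v)f(v+\lambda_3)=0
\]
would continue $f$ across the circle.

Let $\tau_i$ be the local inverse of $Y$ that sends $\beta(s)$ to $\gamma_i(s)$. For large $n$, the nearby local inverses $\tau_{i,n}$ of $Y_n$ are defined on a fixed disk about $\beta(s)$. Since $(X_n,Y_n)$ is injective, the functions
\begin{equation}\label{eq:ratio}
\frac{X_n\circ\tau_{1,n}-X_n\circ\tau_{2,n}}{X_n\circ\tau_{1,n}-X_n\circ\tau_{3,n}}
\end{equation}
omit $0,1,\infty$ there. For $s=0$ they converge to $Q\circ\omega\circ\tau_1$. By the theorems of Montel, Vitali and Hurwitz, applied along a chain of disks, they converge for every $s$. The limits omit $0,1,\infty$ and continue $Q\circ\omega\circ\tau_1$ along $\beta$. Consider the path
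\[
v(s)=v_0+K^{-1}\log\big(\beta(s)/\beta(0)\big),\qquad v(0)=v_0.
\]
As long as it stays in $G$, we have $\beta(s)=e^{Kv(s)}\in\cA$, and the limit of \eqref{eq:ratio} is $Q$ in the variable $v$. A first exit from $G$ would contradict \eqref{eq:noext}. So $v$ stays in $G$ and $\beta$ stays in $\cA$.

\smallskip
{\em Step 2: a maximum principle.}
Let $E$ be the finite set of critical values of $Y$ on $\overline{\D}_{r_1}$. The function $\omega$ has an inverse branch, with values in $\D_{1/2}$, on a disk about $\omega(0)$ whose radius depends only on $\eta$. Hence, for large $K$, there are $w_0\in\cA\setminus E$ and points $t_1,\dots,t_\nu\in\D_{1/2}$ such that $Y(t_j)=w_0$, the values $\omega(t_j)$ are distinct, and $\nu\ge c_1K$.

Let $\Delta$ be $\D_{r_1}$ or $\D_{r_2}$. Let $h\ge0$ be continuous on $\overline\Delta$, zero on $\partial\Delta$, and harmonic on $\Delta\cap Y^{-1}(\cA)$. We claim that
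\begin{equation}\label{eq:max}
\sum_{j=1}^\nu h(t_j)\le2\max h.
\end{equation}

For $w\in\C\setminus E$, call a subset of $\Delta\cap Y^{-1}(w)$ {\sf attainable} if there is one path in $\C\setminus E$ from $w_0$ to $w$ such that each point of the subset is the endpoint of a lift that starts at some $t_j$ and stays in $\Delta$. Subsets of attainable sets, including the empty set, are attainable. Let $U(w)$ be the largest sum of the values of $h$ over an attainable set, and let $U^*=\max(U,2\max h)$.

Fix $w$, and let $\tau_1,\dots,\tau_m$ be the local inverses of $Y$ at the points of $\Delta\cap Y^{-1}(w)$. If $w'$ is close to $w$, a set $\{\tau_i(w')\}_{i\in I}$ is attainable if and only if $\{\tau_i(w)\}_{i\in I}$ is, because the path can be prolonged. Any other preimages of $w'$ in $\Delta$ tend to $\partial\Delta$ as $w'\to w$, and an attainable set has at most $\nu$ points. Thus
\[
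U(w')=\max_{I}\sum_{i\in I}h(\tau_i(w'))+e(w'),
\]
where $I$ runs over the attainable index sets and $0\le e(w')\to0=e(w)$ as $w'\to w$. In particular $U$ is continuous.

If $U(w)>2\max h$, a maximizing set $I$ has at least three elements. By Step~1, $w\in\cA$. So $\sum_{i\in I}h\circ\tau_i$ is harmonic near $w$, lies below $U^*$, and equals $U^*$ at $w$. If $U(w)\le2\max h$, then $w$ is a minimum point of $U^*$. In both cases $U^*$ satisfies the sub-mean inequality on small circles about $w$. So $U^*$ is a bounded subharmonic function on $\C\setminus E$, and is therefore constant. By Step~1 it equals $2\max h$ outside $\cA$. Since $\{t_1,\dots,t_\nu\}$ is attainable, \eqref{eq:max} follows.

\smallskip
{\em Step 3: $Y$ has few zeros.}
Suppose that $|Y|>e^K$ somewhere in $\D_{r_2}$. By the maximum principle, the set $\{|Y|>e^K\}$ contains a polygonal arc $\Gamma$ that crosses the annulus $r_2\le|t|\le(r_1+r_2)/2$ and lies in it. Let $h$ be the harmonic measure of $\Gamma$ in $\D_{r_1}\setminus\Gamma$, extended by $1$ on $\Gamma$. By Beurling's projection theorem \cite[Chapter 3]{Ahl} and Harnack's inequality, $h\ge c_2$ on $\D_{1/2}$. Then \eqref{eq:max} gives $c_1c_2K\le2$. So for large $K$,
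\begin{equation}\label{eq:upper}
|Y|\le e^K\quad\text{on }\D_{r_2}.
\end{equation}

Let $B$ be the finite Blaschke product of $\D_{r_2}$ formed with the zeros of $Y$ in this disk. By \eqref{eq:upper}, $|Y|\le e^K|B|$. Hence $h=\min(-\log|B|,2K)$ equals $-\log|B|$ on $\D_{r_2}\cap Y^{-1}(\cA)$, and is harmonic there. Each zero in $\D_{r_3}$ contributes at least $c_3$ to each $h(t_j)$. By \eqref{eq:max}, $Y$ has at most $c_4=4/(c_1c_3)$ zeros in $\D_{r_3}$, counted with multiplicity.

\smallskip
{\em Step 4: $Y$ has no zeros.}
Suppose that the lemma fails for a sequence of data with $K\to\infty$. On $\D_{r_3}$ write $Y=\Pi e^{Kg}$, where $\Pi$ is the monic polynomial with the same zeros as $Y$ in this disk. Its degree is at most $c_4$, and it has no zeros in $\D$. So we can choose $g$ with $g-\omega=O(1/K)$ on $\D_{1/2}$. Using \eqref{eq:upper} on circles at a definite distance from the zeros, we see that $\rea g\le1+O(1/K)$ on compact subsets of $\D_{r_3}$. After passing to a subsequence, $g\to g_\infty$ with $g_\infty'(0)\ne0$, and the zeros of $\Pi$ converge to the points of a finite set disjoint from $\D$. Away from this set, $Y'/(KY)\to g'_\infty$.

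Choose a circle $|t|=\varrho$, with $r<\varrho<r_3$, and a path in $\D_{r_3}$ from $0$ to the circle, both avoiding the finite set and the zeros of $g'_\infty$. Let $\gamma_1$ be this path followed by one turn around the circle. For large $K$, about each point $t$ of $\gamma_1$ there is a disk of fixed radius on which the branches of $K^{-1}\log Y$ are univalent, with derivative bounded away from $0$. For $j=1,2$, this disk contains exactly one point $e_j(t)$ at which such a branch exceeds its value at $t$ by $j\lambda$. The point $e_j(t)=t+O(1/K)$ does not depend on the branch, and is continuous in $t$.

Step~1 applies to the three lifts $\gamma_1$, $e_1\circ\gamma_1$, $e_2\circ\gamma_1$ of $Y\circ\gamma_1$. At the beginning and at the end of the turn they occupy the same three points, so the germs \eqref{eq:ratio} are the same. Meanwhile $v$ has increased by $m\lambda$, where $m$ is the number of zeros of $Y$ in $\D_\varrho$. Consequently $Q(v+m\lambda)=Q(v)$ near a point of the convex set $G\cap(G-m\lambda)$, and hence throughout this set. If $m\ne0$, the domain $G-m\lambda$ contains a point of $\partial G$, and $Q(v+m\lambda)$ extends $Q$ across it. This contradicts \eqref{eq:noext}.

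So $m=0$, and $\omega=K^{-1}\log Y$ extends to $\overline{\D}_\varrho$. By Step~1 its values on the circle lie in $G\subset\D$. Hence it maps $\D_\varrho$ into $\D$, and the lemma does not fail for these data.
\end{proof}

\subsection{Persistence of bounds}
For $r>1$, let $\cE(r)$ be the closure in $\Hol(\D,\C^2)$ of the set of restrictions of injective holomorphic maps $\D_r\to\C\times\D_R$. The sets $\cE(r)$ decrease as $r$ increases, and they are invariant under affine automorphisms of the first coordinate. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|\chi_2'(0)|\le R/r\qquad\text{for }\chi=(\chi_1,\chi_2)\in\cE(r).
\end{equation}

\begin{definition}
A compact family $\cK\subset\Hol(\D,\St)$ is {\sf $r$-obstructed} if it is disjoint from $\cE(r)$ and $\chi_2'(0)\ne0$ for every $\chi\in\cK$.
\end{definition}

\begin{proposition}\label{prop:persist}
Let $\cK$ be $r$-obstructed and let $r'>r$. There is $K_0$ such that, for $K\ge K_0$, any $K$-admissible $f$ and any $\delta>0$, there is $M_0$ with the following property. If $M\ge M_0$ and \eqref{eq:F} defines a self-map $F$ of $\St$, then $F\circ\cK$ is $r'$-obstructed, whatever the value of $N$.
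\end{proposition}

\begin{proof}
The condition on the derivative is clear. Write the elements of $\cK$ as $(\xi,R\omega)$. Then $|\omega|<1/2$, and by compactness $|\omega'(0)|\ge\eta$ for some $\eta>0$. Fix $r''\in(r,r')$, and take $K_0$ from Lemma~\ref{lem:key} for $r''$, $r'$ and $\eta$.

Suppose that no $M_0$ exists. Since the factor $1/N$ does not affect membership in $\cE(r')$, there are $M_n\to\infty$ and $(\xi_n,R\omega_n)\to(\xi,R\omega)$ in $\cK$ such that
\[
\big(\xi_n/M_n+f\circ\omega_n,\ \delta e^{K\omega_n}\big)\in\cE(r').
\]
For each $n$, approximate this map by an injective map $(X_n,\delta Y_n):\D_{r'}\to\C\times\D_R$. We do this so closely that on $\D_{1-1/n}$ the functions
\[
\tilde\omega_n=K^{-1}\log Y_n,\qquad \tilde\xi_n=M_n(X_n-f\circ\tilde\omega_n)
\]
are defined and are within $1/n$ of $\omega_n$ and $\xi_n$. Then $(X_n,Y_n)\to(f\circ\omega,e^{K\omega})$ on $\D$. Since $|Y_n|\le R/\delta$, we may assume that $Y_n$ converges on $\D_{r'}$.

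By Lemma~\ref{lem:key}, $\omega$ extends to a map $\D_{r''}\to\D$, and $Y_n\to e^{K\omega}$ on $\D_{r''}$. So for large $n$ the function $\tilde\omega_n$ extends to a map $\D_r\to\D$, and $\tilde\xi_n$ extends to $\D_r$ as well. The map $(\tilde\xi_n,R\tilde\omega_n):\D_r\to\C\times\D_R$ is injective, because its value determines that of $(X_n,Y_n)$. It converges to $(\xi,R\omega)$ on $\D$. Thus $\cK$ meets $\cE(r)$, a contradiction.
\end{proof}

\section{Construction of the semigroups}\label{sec:construction}

\subsection{Two open conditions}\label{ssec:open}
An {\sf extension problem} $(\chi,C,C',\eps)$ consists of a compact convex set $C\subset\C^n$, a closed ball $C'\supset C$, a holomorphic map $\chi$ from a neighborhood of $C$ to $\St$, and $\eps>0$. A {\sf solution} for a generator $V$ is a holomorphic map $\tilde\chi$ from a neighborhood of $C'$ to $\Om_V$ such that $\tilde\chi(C)\subset\St$ and $|\tilde\chi-\chi|<\eps$ on $C$.

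The existence of a solution is an open condition on $V$, and so is the existence of an injective solution. Indeed, for large $t$ the map $g=\Phi_t\circ\tilde\chi$ sends a neighborhood of $C'$ into $\St$. The requirements then read
\[
g(C)\subset\phi^V_t(\St),\qquad|(\phi_t^V)^{-1}\circ g-\chi|<\eps\ \text{ on }C,
\]
and they persist, with the same $g$ and $t$, when $V$ is perturbed.

We list, with indices $j\ge1$, all extension problems with rational data: $\chi$ is a polynomial map with Gaussian rational coefficients, $C$ is a polytope with Gaussian rational vertices, $C'$ has center $0$ and integer radius, and $\eps$ is rational.

For the second condition, let $o=(0,0)$ and $\Sigma=\{0\}\times\D_{1/2}$. A generator transverse to $\Sigma$ has a {\sf $j$-th return} if its complex orbit through $o$ in $\St$ contains a point $(0,u)\in\Sigma$ with $0<|u|<1/j$. By transversality and the continuous dependence of solutions of differential equations, this is an open condition among such generators.

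\subsection{The induction}\label{ssec:induction}
Fix an exhaustion of $\St$ by compact sets $C_j$, with $\overline\Sigma$ in the interior of $C_1$. For a disk $\chi:\D\to\St$ and a generator $V$, put
\[
[\chi,V]=\big|\det\big(\chi'(0),V(\chi(0))\big)\big|.
\]

At the start of step $j$ we have a marked generator $(V_j,\sigma_j)$ of final speed $a_j$, and an open neighborhood $\cU_j$ of $V_j$ in $\cG$. For each $m<j$ we also have a compact family $\cK_m\subset\Hol(\D,\St)$ and a radius $r_m>2$ such that
\begin{equation}\label{eq:induct}
\sigma_j\circ\cK_m\ \text{ is $(r_m-1/j)$-obstructed.}
\end{equation}
We begin with $V_1=Z$, $\sigma_1=\Id$ and $\cU_1=\cG$. Step $j$ has four parts. It involves two numbers, $\eta_j\in(0,1/j)$ and $\varrho_j>1$, that can be chosen freely. This freedom is needed only for Theorem~\ref{thm:continuum}.

\smallskip
{\em Part 1: a new family.}
Choose $\eta_j$, and let $\cK_j$ be the compact family of holomorphic maps $\chi:\D\to C_j$ with $[\chi,V_j]\ge\eta_j$. The kernel of $d(u\circ\sigma_j)$ is spanned by $V_j$. Hence $|(u\circ\sigma_j\circ\chi)'(0)|$ has a positive lower bound on $\cK_j$. By \eqref{eq:cauchy} we can choose $r_j>2$ so that \eqref{eq:induct} holds for $m=j$ too.

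Put $x_j=(\zeta\circ\sigma_j)/a_j$. Choose a closed neighborhood $\cN_j\subset\cU_j$ of $V_j$, of diameter less than $1/j$, such that every $V\in\cN_j$ satisfies:
\begin{enumerate}
\item[(i)] $\sigma_j\circ\phi_t^V\circ\chi\notin\cE(r_m)$ whenever $m\le j$, $\chi\in\cK_m$ and $0\le t\le j$;
\item[(ii)] every holomorphic $\chi:\D\to C_j$ with $[\chi,V]\ge2\eta_j$ belongs to $\cK_j$;
\item[(iii)] $|Vx_j-1|<1$ on $C_j$.
\end{enumerate}
Condition (i) holds for $V_j$ by \eqref{eq:induct}, since $\sigma_j\circ\phi_t^{V_j}=T_{a_jt}\circ\sigma_j$. It holds nearby because $\cK_m$ is compact and $\cE(r_m)$ is closed. Conditions (ii) and (iii) hold near $V_j$ by Cauchy's estimate and the identity $V_jx_j=1$. Since $x_1=\zeta$, all generators in $\cN_1$ are transverse to $\Sigma$.

\smallskip
{\em Part 2: the choice of $K$.}
Write $\sigma_j(o)=(\zeta_0,u_0)$. We take $K$ so large that the following three requirements are met.

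First, Proposition~\ref{prop:realize} applies, and Proposition~\ref{prop:persist} applies to each $\sigma_j\circ\cK_m$, $m\le j$, with the radii $r_m-1/j$ and $r_m-1/(j+1)$. We fix the function $f$ given by Proposition~\ref{prop:realize}.

Second, $u\circ\sigma_j$ takes the value $u_0+2\pi iR/K$ at a point $(0,u)\in\Sigma$ with $0<|u|<1/j$. This is possible because $u\circ\sigma_j$ is not constant on $\Sigma$.

Third, the disk
\[
\chi^*(t)=\sigma_j^{-1}\Big(\zeta_0,\ u_0+\frac RK\log\Big(1+\frac t2\Big)\Big),\qquad|t|<\tfrac32,
\]
is defined and lies in the interior of $C_1$.

Put $\theta_j=\frac12[\chi^*,V_j]>0$. Choose $\eps^*>0$ and an open neighborhood $\cU\subset\cN_j$ of $V_j$ such that every holomorphic disk $\chi$ within $\eps^*$ of $\chi^*$ on $\D$ satisfies $\chi(\D)\subset C_1$ and $[\chi,V]\ge\theta_j$ for all $V\in\cU$.

\smallskip
{\em Part 3: the choice of $\delta$, $M$ and $N$.}
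Choose $\varrho_j$. We treat two extension problems together: the $j$-th problem of our list, and $(\chi^*,\overline\D,\overline\D_{\varrho_j},\eps^*)$. Let $(\chi,C,C',\eps)$ be either of them, and write $\sigma_j\circ\chi=(\xi,R\omega)$.

Approximate $e^{K\omega}$ near $C$ by a polynomial $Y$, so closely that a branch $\tilde\omega=K^{-1}\log Y$ is close to $\omega$ and $\sigma_j^{-1}(\xi,R\tilde\omega)$ is defined and within $\eps/2$ of $\chi$ on $C$. For $\chi^*$ we take $Y=e^{K\omega}$, which is affine and non-constant. Now choose $\delta$ as in Proposition~\ref{prop:realize}, so small that $\delta|Y|<1/2$ on $C'$ in both problems. Then choose $M$ large enough for Propositions~\ref{prop:realize} and~\ref{prop:persist}.

The map $F_0(\zeta,u)=(\zeta/M+f(u/R),e^{Ku/R})$ is univalent on $\St$, since it differs from \eqref{eq:F} by a linear map. Approximate $\xi/M+f\circ\tilde\omega$ near $C$ by a polynomial $X$, so closely that $(F_0\circ\sigma_j)^{-1}(X,Y)$ is defined and within $\eps$ of $\chi$ on $C$. Finally, choose $N$ so large that the map $F$ in \eqref{eq:F} is realizable and $|X|<N$ on $C'$ in both problems. Then $g=(X/N,\delta Y)$ sends a neighborhood of $C'$ into $\St$, and
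\begin{equation}\label{eq:solved}
g(C)\subset F(\sigma_j(\St)),\qquad|(F\circ\sigma_j)^{-1}\circ g-\chi|<\eps\ \text{ on }C.
\end{equation}
For $\chi^*$ the map $g$ is injective.

\smallskip
{\em Part 4: the next generator.}
Since $F$ is realizable, there are marked generators $(V_{j+1},\sigma_{j+1})$ arbitrarily close to $(V_j,F\circ\sigma_j)$. For a close enough choice we have $V_{j+1}\in\cU$, and the following three statements hold.

By Proposition~\ref{prop:persist} and compactness, \eqref{eq:induct} holds with $j+1$ in place of $j$, for all $m\le j$.

The relations \eqref{eq:solved} hold with $\sigma_{j+1}$ in place of $F\circ\sigma_j$. By Lemma~\ref{lem:semi}(a), $\sigma_{j+1}$ identifies $\Om_{V_{j+1}}$ with $\St$. So both extension problems have solutions for $V_{j+1}$, and the second has an injective one.

By the second requirement on $K$ and Hurwitz's theorem, $u\circ\sigma_{j+1}$ takes the same value at $o$ and at a point $q=(0,u)\in\Sigma$ with $0<|u|<1/j$. The slices $\{u=\text{const}\}$ of $\St$ are connected, so $o$ and $q$ are joined by a path in a complex orbit in $\Om_{V_{j+1}}$. The real flow carries this path into $\St$. Adding the forward orbit segments of $o$ and $q$, we see that $V_{j+1}$ has a $j$-th return.

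By Section~\ref{ssec:open}, there is an open neighborhood $\cU_{j+1}\subset\cU$ of $V_{j+1}$ such that for every $V\in\cU_{j+1}$:
\begin{enumerate}
\item[(iv)] the $j$-th extension problem has a solution;
\item[(v)] $V$ has a $j$-th return;
\item[(vi)] there is an injective holomorphic map $\chi:\D_{\varrho_j}\to\Om_V$ with $\chi(\D)\subset C_1$ and $[\chi,V]\ge\theta_j$.
\end{enumerate}
This completes step $j$.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nested closed sets $\cN_j$ have exactly one common point $V$, and it satisfies (i)--(vi) for all $j$. Let $\phi_t=\phi_t^V$ and $\Om=\Om_V$.

For (a), let $\chi$ be a holomorphic map from a neighborhood of a compact convex set $C$ to $\Om$. After composing with some $\Phi_t$ we may assume that $\chi(C)\subset\St$. We can then enlarge $C$ slightly to a rational polytope and approximate $\chi$ on it by a rational polynomial map. By (iv), $\chi$ is a uniform limit on $C$ of maps into $\Om$ that are holomorphic near any prescribed closed ball. We repeat this on a sequence of balls exhausting $\C^n$, with summable errors in a complete metric on $\Om$, and obtain approximation by entire maps. So $\Om$ is Oka. It is Stein by Theorem~B.

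For (b), the flow extends to complex time by Theorem~C. Suppose that $\Phi_c(p)=p$. After moving $p$ by the real flow, the loop $\Phi_{sc}(p)$, $0\le s\le1$, lies in some $C_j$. Integrating $dx_j$ over it gives
\[
0=c\int_0^1(Vx_j)(\Phi_{sc}(p))\,ds,
\]
so $c=0$ by (iii). Thus the action is free. By (v), an invariant holomorphic function takes its value at $o$ on a sequence of points of $\Sigma\setminus\{o\}$ that tends to $o$. So it is constant on $\Sigma$. By transversality it is constant on an open set, and hence on $\Om$.

For (c), we first show that for every $m$,
\begin{equation}\label{eq:bound}
\begin{gathered}
\text{no injective holomorphic $\chi:\D_{r_m+1}\to\Om$ satisfies}\\
\chi(\D)\subset C_m\quad\text{and}\quad[\chi,V]\ge2\eta_m.
\end{gathered}
\end{equation}
By (ii), such a map would have $\chi|_\D\in\cK_m$. Choose $t\ge0$ with $\Phi_t(\chi(\D_{r_m}))\subset\St$, and then $j\ge\max(m,t)$. The map $\sigma_j\circ\Phi_t\circ\chi$ is injective from $\D_{r_m}$ to $\C\times\D_R$, and on $\D$ it equals $\sigma_j\circ\phi_t\circ\chi$. This contradicts (i).

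Now let $\chi:\C\to\Om$ be injective and holomorphic, and suppose that $\chi'$ is not parallel to $V$ at some point. We may take this point to be $0$, and after applying the flow we may assume that $\chi(\overline\D)\subset\St$. Since $\eta_m\to0$, this contradicts \eqref{eq:bound} for large $m$. Hence $\chi'=\alpha'\cdot(V\circ\chi)$ for an entire function $\alpha$ with $\alpha(0)=0$, and so $\chi(t)=\Phi_{\alpha(t)}(\chi(0))$. As $\alpha$ is injective, $\alpha(t)=ct$ with $c\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Let $V$ and $V'$ generate the two flows. For $p\in\Om$, the curve $t\mapsto\Psi(\Phi_t(p))$ is injective by (b). By (c) it equals $\Phi'_{c(p)t}(\Psi(p))$ for some $c(p)\ne0$. Differentiating in $t$, we see that $d\Psi(V)=c\cdot(V'\circ\Psi)$ and that $c$ is constant along orbits. So $c$ is an invariant holomorphic function, and it is constant by (b).

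For the last assertion, the maps $\tau^{-n}\circ\sigma\circ\Phi_n$ on the domains $\Phi_{-n}(\St)$ fit together to an injective holomorphic map $\Psi:\Om\to\Om'$ that extends $\sigma$. Hence $\sigma\circ\phi_t=\Phi'_{ct}\circ\sigma$. In particular $\tau=\Phi'_c$ on the open set $\sigma(\St)$, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
We run many copies of the induction at once. Before each step we duplicate every copy, so that the copies performing step $j$ are labeled by the binary words $w$ of length $j$. We carry out Parts 1 and 2 for one word after another, in lexicographic order, and choose the numbers $\eta_j$ so that
\[
\eta_j^{w'}\le\theta_j^{w}/j\qquad\text{whenever }w<w'.
\]
Then we choose a single $\varrho_j$ larger than all the numbers $r_j^{w}+1$, and carry out Parts 3 and 4 in every copy. Each infinite binary sequence $\alpha$ determines a complete run of the induction. It therefore gives a generator $V^\alpha$ and a base space $\Om^\alpha$ as in Theorem~\ref{thm:main}.

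Let $\alpha<\beta$ in the lexicographic order, and suppose that $\Psi:\Om^\alpha\to\Om^\beta$ is a biholomorphism. After composing with the flow we may assume that $\Psi(C_1)\subset\St$. By Corollary~\ref{cor:rigid}, $\Psi$ carries $V^\alpha$ to a constant multiple of $V^\beta$. So there is $c>0$ such that
\[
[\Psi\circ\chi,V^\beta]\ge c\,[\chi,V^\alpha]
\]
for all holomorphic $\chi:\D\to C_1$. Let $\chi_j:\D_{\varrho_j}\to\Om^\alpha$ be the disk given by (vi). For large $j$, the injective disk $\Psi\circ\chi_j$ maps $\D$ into $C_j$ and satisfies
\[
[\Psi\circ\chi_j,V^\beta]\ge c\,\theta_j^\alpha\ge cj\,\eta_j^\beta\ge2\eta_j^\beta.
\]
Since $\varrho_j>r_j^\beta+1$, this contradicts \eqref{eq:bound} for $\Om^\beta$.
\end{proof}

\end{document}
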